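\documentclass[sort,compress]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\res}{res}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Complete Algebras of Nonlocal Symmetries for Modified Mart\'\i{}nez Alonso--Shabat Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all nonlocal symmetries, of any order, of the modified Mart\'\i{}nez Alonso--Shabat equation
$$u_y u_{xz} + \alpha u_x u_{ty}  - (u_z + \alpha u_t)u_{xy} = 0$$
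in a family of coverings obtained by expanding its Lax pair in the spectral parameter, and we identify the Lie algebras they form. The known commuting hierarchy lies in a commutative ideal that depends on infinitely many arbitrary functions and has a master symmetry. We also lift the recursion operator to full-fledged symmetries and prove that the lift is hereditary.
\end{abstract}

\maketitle

\section{Introduction}

The symmetry algebra is one of the basic structures attached to an integrable equation, see e.g.\ \cite{Olver,KVV}. In more than two independent variables most of this algebra is nonlocal, that is, it lives in a covering. To describe it one has to find the shadows, lift them to full-fledged symmetries, and prove that nothing was missed. The last step cannot be done with an ansatz, because there are infinitely many nonlocal variables and no bound on the order is known in advance.

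Morozov and Sergyeyev \cite{MS} constructed a commuting hierarchy of nonlocal symmetries for the four-dimensional (4D) Mart\'\i{}nez Alonso--Shabat equation. Baran \cite{Baran} did the same for the modified equation, in a covering denoted by $\cQ_\infty$. Both papers suggest, without proof, that the recursion operator is hereditary. For the unmodified equation, Krasil'shchik and Voj\v{c}\'ak \cite{KV} then generated a much larger algebra from seed shadows found by direct computation, and Voj\v{c}\'ak \cite{Voj} found further recursion operators. Jahnov\'a and Voj\v{c}\'ak \cite{JV} introduced recursion operators for full-fledged symmetries of another 4D equation and conjectured that they had found all of them.

In the present paper we carry out all three steps for the modified equation. We first use coverings $\cW_S$ in which the Lax pair is expanded at an arbitrary finite set $S$ of points containing $0,\alpha,\infty$. We show that every shadow in $\cW_S$ lifts and that the algebra of \emph{all} symmetries is an explicit algebra of formal vector fields in three variables (Theorem~\ref{t1}). From this we obtain the hereditary property, a description of all differential recursion operators (Proposition~\ref{p1}), and all symmetries in $\cQ_\infty$ (Theorem~\ref{t2}).

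\section{Modified Mart\'\i{}nez Alonso--Shabat equation}

The equation under study \cite{MS} reads
\begin{equation}\label{eq}
u_y u_{xz} + \alpha u_x u_{ty}  - (u_z + \alpha u_t)u_{xy} = 0,\qquad \alpha\in\RR\setminus\{0\}.
\end{equation}
We assume that $u_xu_y\neq0$. Subscripts $x,y,z,t$ stand for total derivatives, and $\langle\psi,\chi\rangle=\psi\chi_x-\chi\psi_x$. The Lax operators of \cite{MS} are
\begin{equation*}
L_1=D_y-\lambda aD_x,\quad L_2=D_z+\lambda D_t-\lambda bD_x,\qquad
a=\frac{u_y}{\alpha u_x},\quad b=\frac{u_z+\alpha u_t}{\alpha u_x}.
\end{equation*}
They annihilate $s=t-\lambda z$, and for $\lambda=\alpha$ they annihilate $u$. The left-hand side of (\ref{eq}) equals $\alpha u_x^2(b_y-a_z)$, and
$[L_1,L_2]=\lambda\bigl(a_z-b_y+\lambda(a_t-\langle b,a\rangle)\bigr)D_x$.
Hence (\ref{eq}) is equivalent to
\begin{equation}\label{flat}
a_z=b_y,\qquad a_t=\langle b,a\rangle.
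\end{equation}
The potential $v$ defined by $v_y=a$, $v_z=b$ therefore satisfies the Mart\'\i{}nez Alonso--Shabat equation
\begin{equation}\label{mas}
v_{ty}=v_zv_{xy}-v_yv_{xz}.
\end{equation}

Introduce the operators
\[
A\psi=\langle a,\psi\rangle,\quad B\psi=\langle b,\psi\rangle-\psi_t,\quad
M_1=D_y-\lambda A,\quad M_2=D_z-\lambda B.
\]
By (\ref{flat}) we have $[A,B]=0$ and $[D_z,A]=[D_y,B]$. Thus $[M_1,M_2]=0$, and
\begin{equation}\label{ell}
\ell\stackrel{\mathrm{def}}{=}AD_z-BD_y=D_zA-D_yB=AM_2-BM_1.
\end{equation}
Since $M_1=L_1+\lambda a_x$ and $M_2=L_2+\lambda b_x$, we also have
\begin{equation}\label{gauge}
L_i(r_xV)=r_xM_iV\quad\text{whenever}\quad L_ir=0.
\end{equation}

The linearization of (\ref{mas}) is $\ell\psi=0$. The same equation governs the shadows of (\ref{eq}), once they are written as $\delta u=u_x\psi$. Indeed, at $\lambda=\alpha$ formula (\ref{gauge}) gives $\alpha\,\delta a=M_1\psi$ and $\alpha\,\delta b=M_2\psi$, so $\delta(b_y-a_z)=\ell\psi$.

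In this notation the covering $\cQ_\infty$ of \cite{Baran} has the nonlocal variables $q_i=u_xp_i$, $i\geq1$, where
\begin{equation}\label{Q}
M_1p=M_2p=0,\qquad p=\sum_{i\geq0}p_i\lambda^i,\qquad p_0=F(x,t).
\end{equation}
Wherever $F\ne0$, the substitution $x\mapsto\int dx/F$ preserves (\ref{eq}) and makes $F$ equal to $1$. We take $F=1$ from now on. The recursion operator of \cite{Baran} sends a shadow $u_x\psi$ to $u_x\tilde\psi$, where
\begin{equation}\label{RO}
\tilde\psi_y=A\psi,\qquad\tilde\psi_z=B\psi.
\end{equation}

\section{The coverings}

Fix a finite set $S\subset\RR\cup\{\infty\}$ containing $0$ and $\infty$. Put $\ep_c=\lambda-c$ for finite $c$, and $\ep_\infty=1/\lambda$. The covering $\cW_S$ over (\ref{mas}) is defined by
\begin{equation}\label{W}
L_1r^c=L_2r^c=0,\qquad r^c=\sum_{i\geq0}r^c_i\ep_c^i,\qquad c\in S,
\end{equation}
with $r^0_0=x$, $r^0_1=v$, $r^\infty_0=y$. If $\alpha\in S$, we put $u=r^\alpha_0$, and then $\cW_S$ is a covering over (\ref{eq}) as well.

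The coordinates on $\cW_S$ are $x,y,z,t$ and the following derivatives:
\begin{itemize}
\item the derivatives of $v$, including $v$ itself, that do not involve both $y$ and $t$;
\item $D_x^mD_t^nr^c_i$ for finite $c$, with $i\geq2$ if $c=0$ and $i\geq0$ otherwise;
\item $D_y^mD_z^nr^\infty_i$ with $i\geq1$.
\end{itemize}
We fix the signs of $a=v_y$ and of $(r^c_0)_x$, $c\neq0,\infty$, so the domain is a product of lines and half-lines. Let $\cF$ be the algebra of smooth functions of finitely many coordinates. Let $\cF_k\subset\cF$ consist of the functions of $x,y,z,t$ and of derivatives of order at most $k$, all $r^c_i$ having order zero. In particular, $\cF_{-1}$ consists of the functions of $x,y,z,t$. Total derivatives map $\cF_k$ to $\cF_{k+1}$.

A symmetry of $\cW_S$ is a vector field $\delta$ that annihilates $x,y,z,t$ and commutes with the total derivatives. It is determined by the series $V^c=\delta r^c/r^c_x$. Since $r^\infty_x=\ep_\infty/a+\cdots$, the normalizations of $r^0_0$ and $r^\infty_0$ amount to
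\[
V^c\in\cF[[\ep_c]]\ \text{ for all }c\in S,\qquad V^0=O(\lambda).
\]
We call such a collection $(V^c)$ \emph{regular}. Linearizing (\ref{W}) and using (\ref{gauge}), we see that symmetries correspond to regular solutions of
\begin{equation}\label{lin}
M_1V^c=\lambda\psi_y,\qquad M_2V^c=\lambda\psi_z,\qquad c\in S,
\end{equation}
where $\psi=\delta v$ is the coefficient of $\lambda$ in $V^0$.

Let $\cO$ be the algebra of real rational functions of $\lambda$ with poles in $S$ only. Expansion at $c$ embeds $\cF\otimes\cO$ into the algebra $\cF((\ep_c))$ of formal Laurent series.

\begin{lemma}\label{l1}
For any $U^c\in\cF((\ep_c))$, $c\in S$, there is a unique $W\in\cF\otimes\cO$ such that the collection $V^c=U^c-W$ is regular. If $M_1U^c$ and $M_2U^c$ are elements of $\cF\otimes\cO$ that do not depend on $c$, then $(V^c)$ satisfies (\ref{lin}).
\end{lemma}

\begin{proof}
Regularity prescribes all principal parts of $W$ and its constant term at $0$, and these data determine $W$. Under the second assumption $M_1V^c$ is a rational function independent of $c$. It has no finite poles, vanishes at $0$ and is $O(\lambda)$ at infinity, so it is proportional to $\lambda$. Expanding at $0$ shows that it equals $\lambda\psi_y$. The same argument applies to $M_2V^c$.
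\end{proof}

We call $(V^c)$ the \emph{regularization} of $(U^c)$.

Our main tool is a symbol that treats local and nonlocal variables alike. Take a real $\mu\notin S$ and adjoin a variable $\phi$ with $\phi_y=\mu A\phi$ and $\phi_z=\mu B\phi$, so that the $D_x^mD_t^n\phi$ are new free coordinates. As in \cite[Section~4]{MS}, the expansions of
\begin{equation}\label{wave}
V_\mu=\frac{\lambda\mu}{\mu-\lambda}\,\phi
\end{equation}
solve (\ref{lin}) with $\psi=\phi$, because $M_1\phi=(\mu-\lambda)A\phi$ and $M_2\phi=(\mu-\lambda)B\phi$. They are regular, so they define a derivation $\nabla_\mu$ of $\cF$, with values linear in $\phi$, that commutes with the total derivatives.

For $\chi\in\cF_k$, $k\geq0$, we have $\nabla_\mu\chi=P\phi$, where $P$ is a differential operator in $D_x,D_t$ of order at most $k$. Its coefficients are rational in $\mu$, with poles in $S$ only. Define $\sigma_k(\chi)$ by replacing $D_x,D_t$ with commuting variables $\xi,\tau$ in the terms of $P$ of order $k$, and put $\eta=b\xi-\tau$. The map $\sigma_k$ obeys the chain rule and vanishes on $\cF_{k-1}$. Moreover,
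\begin{equation}\label{sym}
\begin{gathered}
\sigma_0(v)=1,\qquad\sigma_0(r^c)=\frac{\lambda\mu}{\mu-\lambda}\,r^c_x,\\
\sigma_{k+1}(\chi_x,\chi_t,\chi_y,\chi_z)=(\xi,\tau,\mu a\xi,\mu\eta)\,\sigma_k(\chi).
\end{gathered}
\end{equation}

\begin{lemma}\label{l2}
At each point of $\cW_S$ the symbols $\sigma_k$ of the coordinates of order $k$ are linearly independent functions of $\mu,\xi,\tau$. In particular, $\sigma_k(\chi)=0$ implies $\chi\in\cF_{k-1}$.
\end{lemma}

\begin{proof}
For finite $c$ the function $\sigma_0(r_i^c)$ is bounded at $\mu=\infty$, and its only pole is $\mu=c$. The order of this pole is exactly $i+1$ if $c\neq0$, and $i-1$ if $c=0$. The symbol of $D_x^mD_t^nr_i^c$, $m+n=k$, is $\xi^m\tau^n\sigma_0(r_i^c)$. The symbol of $D_y^mD_z^nr_i^\infty$ is a polynomial in $\mu$ with leading term $-a^{m-1}\xi^m\eta^n\mu^{k+i}$. The symbols of the derivatives of $v$ are polynomials in $\mu$ of degree at most $k$.

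Consider a vanishing linear combination. Comparing the highest poles at the finite points of $S$, and then the highest powers of $\mu$, shows that it contains only derivatives of $v$. Those with exactly $j$ differentiations in $y$ and $z$ have, up to nonzero factors, the symbols
\[
\mu^j\eta^j\xi^m\tau^n\quad(m+n=k-j),\qquad\mu^j\eta^n\xi^{k-n}\quad(0\leq n<j).
\]
These are independent, since $\xi$ and $\eta$ are independent linear forms.
\end{proof}

As $a,b\in\cF_1$, for any real $\lambda$ and $\chi\in\cF_k$ formulas (\ref{sym}) give
\begin{gather}
\sigma_{k+1}(L_1\chi,L_2\chi)=(\mu-\lambda)\,(a\xi,\eta)\,\sigma_k(\chi)\qquad(k\geq1),\label{sL}\\
\sigma_1(L_1\chi)=a\xi\bigl((\mu-\lambda)\sigma_0(\chi)-\lambda\mu\chi_x\bigr)\qquad(k=0).\label{sL0}
\end{gather}

Next we find the first integrals of the Lax pair. Put $s^c=s$ for finite $c$, and $s^\infty=-s/\lambda$. Let $\cK_c$ be the algebra of formal Laurent series in $\ep_c$ whose coefficients are smooth functions of two variables $(s^c,\rho)\in\RR^2$. It contains the polynomial algebra $\cO[s]$. For $h\in\cK_c$, let $h(r^c)\in\cF((\ep_c))$ be the result of substituting $s=t-\lambda z$, $\rho=r^c$ and expanding by Taylor's formula. This map is injective, and $L_ih(r^c)=0$.

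\begin{lemma}\label{l3}
{\rm(i)} If $m\in\cF\otimes\cO$ and $L_1m=0$, then $m$ depends on $\lambda,z,t$ only. If also $L_2m=0$, then $m\in\cO[s]$.

{\rm(ii)} Put $L_i^c=L_i$ for finite $c\in S$, and $L_i^\infty=L_i/\lambda$. Let $n$ be an integer or $+\infty$. If $R\in\cF((\ep_c))$ and $L_i^cR=O(\ep_c^n)$ for $i=1,2$, then $R=h(r^c)+O(\ep_c^n)$ for some $h\in\cK_c$.
\end{lemma}

\begin{proof}
Suppose that $L_1\chi=0$ for some $\chi\in\cF$ and some real $\lambda$. By (\ref{sL}) and Lemma~\ref{l2} we have $\chi\in\cF_0$, and then (\ref{sL0}) gives
\begin{equation}\label{fi}
(\mu-\lambda)\sigma_0(\chi)=\lambda\mu\chi_x.
\end{equation}

(i) If $\lambda\notin S$, we may put $\mu=\lambda$ in (\ref{fi}). This gives $\chi_x=0$, hence $\sigma_0(\chi)=0$ and $\chi_y=0$. So $\chi=\chi(z,t)$, which proves the first claim. For the second, clear the denominators and write $m=\sum_{j=0}^dm_j\lambda^j$. Then $m_z+\lambda m_t=0$ gives $(m_d)_t=0$ and $(m_{j-1})_t=-(m_j)_z$, whence $D_t^{d+1}m=0$. Thus $m(\lambda,z,t)=m(\lambda,0,s)$ is a polynomial in $\lambda$ and $s$.

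(ii) Let $\chi\ep_c^j$, $j<n$, be the leading term of $R$. Then $\chi$ is annihilated by $L_1^c$ and $L_2^c$ at $\ep_c=0$. For $c=\infty$ this means $\chi_x=\chi_t=0$, so $\chi=\chi(z,y)$ by (\ref{sym}) and Lemma~\ref{l2}. For $c=0$ we get $\chi=\chi(t,x)$ in the same way. For the other $c$, formula (\ref{fi}) says that $\sigma_0(\chi)$ is proportional to $\sigma_0(r^c_0)$, so $\chi$ depends only on $x,y,z,t,r^c_0$. Since $a$ is an independent coordinate, the equations $L_i\chi=0$ then force $\chi$ to be a function of $t-cz$ and $r^c_0$.

In each case $\chi\ep_c^j$ is the leading term of some $h(r^c)$. We subtract this series from $R$ and repeat.
\end{proof}

The last lemma will bound the order of a shadow. Define operators on $\cF[\xi,\tau]$ by
\[
H_1=L_1+\lambda\xi(a_x\partial_\xi+a_t\partial_\tau),\qquad
H_2=L_2+\lambda\xi(b_x\partial_\xi+b_t\partial_\tau),
\]
where $L_i$ acts on the coefficients. If $P\in\cF[D_x,D_t]$ has order at most $k$ and its part of order $k$ has the symbol $\Sigma$, then $[M_i,P]$ is an operator of the same kind with the symbol $H_i\Sigma$.

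\begin{lemma}\label{l4}
Let $\lambda\notin S$ be real and let $\Sigma\in\cF[\xi,\tau]$ be homogeneous of positive degree. If $a\xi H_2\Sigma=\eta H_1\Sigma$, then $\Sigma=0$.
\end{lemma}

\begin{proof}
Take the least $n\geq1$ such that the coefficients of $\Sigma$ lie in $\cF_n$. Apply $\sigma_{n+1}$ to the coefficients of the equation, writing this second symbol in the variables $\mu,\xi',\tau'$, with $\eta'=b\xi'-\tau'$. By (\ref{sym}) and (\ref{sL}),
\[
\sigma_{n+1}(H_1\Sigma)=a\xi'T,\qquad\sigma_{n+1}(H_2\Sigma)=\eta'T,
\]
where
\[
T=\begin{cases}(\mu-\lambda)\sigma_n(\Sigma),&n\geq2,\\
(\mu-\lambda)\sigma_1(\Sigma)+\lambda\mu\xi(\xi'\partial_\xi\Sigma+\tau'\partial_\tau\Sigma),&n=1.\end{cases}
\]
The equation becomes $a(\tau\xi'-\xi\tau')T=0$, so $T=0$. For $n\geq2$ this contradicts the choice of $n$, by Lemma~\ref{l2}. Hence $n=1$. As $\sigma_1(\Sigma)$ has no pole at $\mu=\lambda$ and $\lambda\ne0$, putting $\mu=\lambda$ gives $\partial_\xi\Sigma=\partial_\tau\Sigma=0$. Therefore $\Sigma=0$.
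\end{proof}

\section{Nonlocal symmetries}

Let $\mathfrak{g}_S$ consist of the collections $X=(X_c)_{c\in S}$ of formal vector fields in the variables $\lambda,s,\rho$ of the form
\begin{equation}\label{X}
X_c=Z+h_c\partial_\rho,\qquad Z=f\partial_\lambda+g\partial_s,\qquad f,g\in\cO[s],\quad h_c\in\cK_c,
\end{equation}
where $Z$ is the same for all $c$. Each $X_c$ is a derivation of $\cK_c$, and $\mathfrak{g}_S$ is a Lie algebra under the componentwise commutator.

Let $D_\lambda$ be the derivative in $\lambda$ with the elements of $\cF$ held fixed. For $X\in\mathfrak{g}_S$ put
\begin{equation}\label{U}
\beta=g+zf,\qquad\hat Z=fD_\lambda+\beta D_t,\qquad U^c=\frac{h_c(r^c)-\hat Zr^c}{r^c_x},
\end{equation}
and let $W$ be the rational function that Lemma~\ref{l1} assigns to $(U^c)$.

\begin{thm}\label{t1}
The formula
\begin{equation}\label{delta}
\delta_Xr^c=h_c(r^c)-\hat Zr^c-Wr^c_x,\qquad c\in S,
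\end{equation}
defines an isomorphism $X\mapsto\delta_X$ of $\mathfrak{g}_S$ onto the Lie algebra of all symmetries of $\cW_S$. Every shadow of (\ref{mas}) in $\cW_S$ has the form $\delta_Xv$. If $\alpha\in S$, then the shadows of (\ref{eq}) in $\cW_S$ are exactly the functions
\begin{equation}\label{shadow}
\delta_Xu=u_x\sum_{c\in S}\res_{\lambda=c}U^c\omega,\qquad\omega=\frac{\alpha\,d\lambda}{\lambda(\lambda-\alpha)}.
\end{equation}
In particular, every shadow lifts to a full-fledged symmetry.
\end{thm}

Formula (\ref{delta}) is an infinitesimal Riemann--Hilbert splitting of the kind familiar from twistor theory and dispersionless hierarchies, cf.\ \cite{TT,DM}. The main point of the theorem is that there are no other symmetries or shadows. The proof shows that any shadow has order at most one, and then reads $Z$ and $W$ off its symbol.

\begin{proof}
\emph{Step 1: $\delta_X$ is a symmetry.} We have $L_1f=L_2f=L_1\beta=0$ and $L_2\beta=f$. Therefore $[L_1,\hat Z]=\hat Z(\lambda a)D_x$ and $[L_2,\hat Z]=\hat Z(\lambda b)D_x$. By (\ref{gauge}),
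\begin{equation}\label{MU}
M_1U^c=-fa-\lambda\beta a_t,\qquad M_2U^c=-fb-\lambda\beta b_t.
\end{equation}
So Lemma~\ref{l1} applies, and $V^c=U^c-W$ defines the symmetry (\ref{delta}).

\emph{Step 2: commutators.} Consider the derivation $T_X=\delta_X+\hat Z+WD_x$ of $\cF((\ep_c))$. It sends $\lambda$, $s$, $r^c$ to $f$, $g$, $h_c(r^c)$, so $T_X(h(r^c))=(X_ch)(r^c)$ for all $h\in\cK_c$. Let $X''=[X,X']$, and mark the objects attached to $X'$ and $X''$ with primes. Then $[T_X,T_{X'}]r^c=h''_c(r^c)$.

On the other hand, symmetries and $D_x$ commute with $\hat Z$ and $\hat Z'$. Also $[\hat Z,\hat Z']=\hat Z''$, because $\hat Z$ acts on $\lambda,s$ as $Z$ does and annihilates $z$. Thus
\[
[T_X,T_{X'}]=[\delta_X,\delta_{X'}]+\hat Z''+(T_XW'-T_{X'}W)D_x.
\]
It follows that $[\delta_X,\delta_{X'}]r^c/r^c_x=U''^c-(T_XW'-T_{X'}W)$. The left-hand side is regular, and the expression in parentheses is an element of $\cF\otimes\cO$ independent of $c$. By the uniqueness in Lemma~\ref{l1} it equals $W''$. Hence $[\delta_X,\delta_{X'}]=\delta_{X''}$.

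\emph{Step 3: injectivity.} For any linear form $\Sigma=W\xi+\beta\tau$ we have
\begin{equation}\label{H}
\begin{split}
H_1\Sigma&=(M_1W+\lambda\beta a_t)\xi+(L_1\beta)\tau,\\
H_2\Sigma&=(M_2W+\lambda\beta b_t)\xi+(L_2\beta)\tau.
\end{split}
\end{equation}
If $\delta_X=0$, then $W=U^c$, and (\ref{MU}) gives $H_1\Sigma=-fa\xi$ and $H_2\Sigma=-f\eta$. By Lemma~\ref{l4} we get $W=\beta=0$. Then $f=L_2\beta=0$, $g=0$ and $h_c(r^c)=0$, so $X=0$.

\emph{Step 4: shadows have order at most one.} Let $\psi\in\cF_k$ satisfy $\ell\psi=0$, and let $\nabla_\mu\psi=P\phi$. Applying $\nabla_\mu$ to $\ell\psi=0$ gives
\[
\ell(P\phi)+\langle\phi_y,\psi_z\rangle-\langle\phi_z,\psi_y\rangle=0.
\]
No series in $\lambda$ occurs here, so we may rename $\mu$ as $\lambda$. Then $M_i\phi=0$, and (\ref{ell}) turns the last equation into
\begin{equation}\label{op}
\bigl(A[M_2,P]-B[M_1,P]\bigr)\phi=\lambda\langle\psi_z,A\phi\rangle-\lambda\langle\psi_y,B\phi\rangle.
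\end{equation}
This is an identity of operators in $D_x,D_t$, because the $D_x^mD_t^n\phi$ are free. The right-hand side has order at most two. If $k\geq2$, the terms of order $k+1$ give $a\xi H_2\sigma_k(\psi)=\eta H_1\sigma_k(\psi)$. By Lemmas~\ref{l4} and~\ref{l2} we get $\psi\in\cF_{k-1}$. Repeating the argument, we arrive at $\psi\in\cF_1$.

\emph{Step 5: reconstruction of $Z$.} Write $-\sigma_1(\psi)=\Sigma=W\xi+\beta\tau$, which now defines $W,\beta\in\cF\otimes\cO$. The terms of order two in (\ref{op}) give
\[
a\xi\,(H_2\Sigma+\lambda\psi_z\xi)=\eta\,(H_1\Sigma+\lambda\psi_y\xi).
\]
The linear forms $a\xi$ and $\eta$ are independent. Hence $H_1\Sigma+\lambda\psi_y\xi=-fa\xi$ and $H_2\Sigma+\lambda\psi_z\xi=-f\eta$ for some $f\in\cF\otimes\cO$. By (\ref{H}), this means that $L_1\beta=0$, $L_2\beta=f$ and
\begin{equation}\label{MW}
M_1W+\lambda\beta a_t+fa=-\lambda\psi_y,\qquad
M_2W+\lambda\beta b_t+fb=-\lambda\psi_z.
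\end{equation}
By Lemma~\ref{l3}(i), $\beta$ depends on $\lambda,z,t$ only, and then so does $f$.

Apply $M_2$ to the first equation in (\ref{MW}), apply $M_1$ to the second, and subtract. We use the identity $M_2\chi_y-M_1\chi_z=\lambda\ell\chi$ for $\chi=\psi,v_t,v$. Here $\ell\psi=\ell v_t=0$, while $\ell v=-a_t$ by (\ref{flat}). The result is
\[
\lambda fa_t+aL_2f-\lambda fa_t=0,
\]
so $L_2f=0$. Then $g=\beta-zf$ also satisfies $L_2g=0$. By Lemma~\ref{l3}(i) we have $f,g\in\cO[s]$, and we put $Z=f\partial_\lambda+g\partial_s$.

\emph{Step 6: reconstruction of $h_c$.} Let $R^c=\hat Zr^c+Wr^c_x$. The commutators in Step~1, together with (\ref{gauge}) and (\ref{MW}), give
\[
L_1R^c=-\lambda\psi_yr^c_x,\qquad L_2R^c=-\lambda\psi_zr^c_x.
\]
Thus $L^c_iR^c=O(\ep_c^n)$, with $n=1$ for $c=0,\infty$ and $n=0$ otherwise. By Lemma~\ref{l3}(ii) there are $h_c\in\cK_c$ such that the collection $V^c=(h_c(r^c)-R^c)/r^c_x$ is regular. It is the collection of $\delta_X$ for $X=(Z+h_c\partial_\rho)$, and it satisfies $M_1V^c=\lambda\psi_y$, $M_2V^c=\lambda\psi_z$.

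Consequently $D_y$ and $D_z$ annihilate $\psi-\delta_Xv$, so this difference is a function $\chi(t,x)$. Adding $\lambda\chi(s,\rho)$ to $h_0$ leaves $W$ unchanged and yields $\delta_Xv=\psi$.

\emph{Step 7: surjectivity.} By Steps 4--6 it remains to treat a symmetry $\delta$ with $\delta v=0$. In this case $L_i\delta r^c=0$, so $\delta r^c=h_c(r^c)$ by Lemma~\ref{l3}(ii). This is (\ref{delta}) with $Z=0$ and $W=0$.

\emph{Step 8: shadows of (\ref{eq}).} The residues of $W\omega$ add up to zero. By regularity, the residue of $V^c\omega$ at $c$ equals $\delta_Xu/u_x$ for $c=\alpha$ and vanishes otherwise. This proves (\ref{shadow}). In the same way, $\delta_Xv=\sum_c\res_{\lambda=c}U^c\lambda^{-2}d\lambda$.

Now let $u_x\psi$ be a shadow of (\ref{eq}). Then $\ell\psi=0$, so $\psi=\delta_Xv$ for some $X$. The series $U^c$ depend $\cO[s]$-linearly on $X$. Hence $u_x\psi=\delta_{mX}u$ with $m=(\lambda-\alpha)/(\alpha\lambda)$.
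\end{proof}

If $\delta u=0$, then $\delta a=\delta b=0$, and the argument of Step~7 applies. So the symmetries with zero shadow for (\ref{eq}) are given by
\begin{equation}\label{inv}
Z=0,\qquad h_c=O(\ep_c)\ \text{ for }c=0,\alpha,\infty,\qquad h_c=O(1)\ \text{ otherwise}.
\end{equation}

\section{The recursion operator}

Let $\alpha\in S$. For $m\in\cO[s]$, let $\cR_m$ send a regular solution $(V^c)$ of (\ref{lin}) to the regularization of $(mV^c)$. The result is again a solution, by Lemma~\ref{l1}. Since $mU^c-mV^c=mW$ is rational, we have
\[
\cR_m\delta_X=\delta_{mX}.
\]
On the components $\delta r^c_i$ the map $\cR_m$ acts as a matrix over $\cF$ with finitely many nonzero entries in each row. Recursion operators of this type were introduced in \cite{JV}.

More generally, by a \emph{differential recursion operator} we mean a row-finite matrix of operators in total derivatives, with coefficients in $\cF$, that preserves the regular solutions of (\ref{lin}) in every covering over $\cW_S$. Two such matrices are identified if they agree on all these solutions.

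\begin{proposition}\label{p1}
{\rm(i)} The operator $\cR_{1/\lambda}$ is invertible, and the shadows of $\delta$ and $\cR_{1/\lambda}\delta$ are related by (\ref{RO}).

{\rm(ii)} Every $\cR=\cR_m$ is hereditary: for all symmetries $\delta,\delta'$ of $\cW_S$,
\[
[\cR\delta,\cR\delta']-\cR[\cR\delta,\delta']-\cR[\delta,\cR\delta']+\cR^2[\delta,\delta']=0.
\]

{\rm(iii)} Every differential recursion operator equals $\cR_m$ for some $m\in\cO[s]$.
\end{proposition}

\begin{proof}
(i) The inverse is $\cR_\lambda$. Put $\psi=\delta_Xu/u_x$ and $\tilde\psi=\delta_{X/\lambda}u/u_x$. By (\ref{shadow}),
\[
\tilde\psi_y-A\psi=\sum_{c\in S}\res_{\lambda=c}\lambda^{-1}(M_1U^c)\,\omega.
\]
By (\ref{MU}) this is the sum of all residues of a rational form, so it vanishes. Likewise $\tilde\psi_z=B\psi$.

(ii) By Theorem~\ref{t1} we may compute in $\mathfrak{g}_S$. The claim follows from
\begin{gather*}
[X,mX']=m[X,X']+Z(m)X',\qquad[mX,X']=m[X,X']-Z'(m)X,\\
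[mX,mX']=m^2[X,X']+mZ(m)X'-mZ'(m)X.
\end{gather*}

(iii) Apply the given operator $\mathcal{T}$ to the solution (\ref{wave}). The result has $\psi=P\phi$, where $P$ is an operator in $D_x,D_t$ that is rational in $\mu$ with poles in $S$, and $\ell(P\phi)=0$. So (\ref{op}) holds with zero right-hand side. By Lemma~\ref{l4}, $P$ is multiplication by some $m\in\cF\otimes\cO$. The terms of order one then give $a\xi L_2m=\eta L_1m$. Thus $L_1m=L_2m=0$ and $m\in\cO[s]$.

The operator $\cR_m$ sends $V_\mu$ to $m|_{\lambda=\mu}V_\mu$, since $(m-m|_{\lambda=\mu})V_\mu$ has poles in $S$ only. Hence $(\mathcal{T}-\cR_m)V_\mu$ is a solution with $\psi=0$. Suppose that its series at $c$ is nonzero, with leading coefficient $P'\phi$. Then $(D_y-cA)P'\phi=0$ if $c$ is finite, and $AP'\phi=0$ if $c=\infty$. This is impossible, as the leading symbol of the left-hand side is that of $P'$ multiplied by $(\mu-c)a\xi$ or by $a\xi$. So $(\mathcal{T}-\cR_m)V_\mu=0$.

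Finally, on a solution $\delta$ each component of $\mathcal{T}-\cR_m$ is a finite sum $\sum_w\chi_w\,\delta w$ over the coordinates $w$, with fixed $\chi_w\in\cF$. This sum vanishes for all $\delta=\nabla_\mu$. Applying Lemma~\ref{l2} from the highest order downwards, we get $\chi_w=0$ for all $w$.
\end{proof}

\section{The commuting hierarchy}

We now return to $\cQ_\infty$ and take $S=\{0,\alpha,\infty\}$. Let $\mathfrak{n}\subset\mathfrak{g}_S$ be given by
\begin{equation}\label{n}
\begin{gathered}
f=c_0(\lambda/\alpha-1),\qquad g=c_1+c_2\lambda+c_3s,\\
h_0=(f/\lambda-\theta)\rho+\kappa,\qquad h_\alpha=O(1),\qquad h_\infty=O(1).
\end{gathered}
\end{equation}
Here the $c_i$ are constants, $\theta=\sum_{i\geq0}\theta_i(s)\lambda^i$, and $\kappa\in\cK_0$ does not depend on $\rho$. Let $\mathfrak{k}\subset\mathfrak{n}$ be given by (\ref{inv}) and $\partial_\rho h_0=0$. For a smooth function $G$ of one variable put
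\[
\pi_k=\sum_{l=0}^k\frac{(-z)^l}{l!}\,G^{(l)}(t)\,p_{k-l},\qquad\text{so that}\quad G(s)\,p=\sum_{k\geq0}\pi_k\lambda^k.
\]

\begin{thm}\label{t2}
The Lie algebra of all nonlocal symmetries of (\ref{eq}) in $\cQ_\infty$ is isomorphic to $\mathfrak{n}/\mathfrak{k}$. It has a commutative ideal spanned by the symmetries $Q_i(G)$, where $i\geq0$ and $G$ is arbitrary, given by
\begin{equation}\label{QG}
\begin{split}
Q_i(G)u&=u_x\pi_i,\\
Q_i(G)q_j&=\pi_i(q_j)_x+u_x\sum_{k=0}^{i-1}\Bigl\langle\pi_k,\;p_{i+j-k}-\frac{p_{i+j-k-1}}{\alpha}\Bigr\rangle.
\end{split}
\end{equation}
It also contains a master symmetry $N$ such that
\begin{equation}\label{N}
Nu=xq_1+z\Bigl(u_t+\frac{u_z}{\alpha}\Bigr),\qquad
[N,Q_i(G)]=(i+1)Q_{i+1}(G)-\frac{i}{\alpha}Q_i(G).
\end{equation}
The whole algebra is spanned by $N$, the $Q_i(G)$, lifts of the point symmetries
\begin{equation}\label{pt}
u_t,\quad u_z,\quad tu_t+zu_z,\quad\theta_0(t)xu_x,\quad K_1(t-\alpha z,u),\quad K_2(z,y)u_y
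\end{equation}
with arbitrary functions $\theta_0,K_1,K_2$, and the symmetries $\delta u=0$, $\delta p=\theta p$ with $\theta=O(\lambda)$.
\end{thm}

The hierarchy of \cite{Baran} is the case $G=1$. Indeed, for $j\geq i$ formula (\ref{QG}) is then formula (10) of that paper with $F=1$, and for $j<i$ one uses $Q_i(1)q_j=Q_j(1)q_i$, which follows from commutativity.

\begin{proof}
By (\ref{gauge}), $p=1/r^0_x$ satisfies (\ref{Q}). Here $p_i+(r^0_i)_x$ is a polynomial in the $(r^0_j)_x$ with $j<i$. So $\cW_S$ is a covering over $\cQ_\infty$, with the fibre coordinates
\[
D_t^nr^0_i,\qquad D_x^mD_t^nr^\alpha_i,\qquad D_y^mD_z^nr^\infty_i,\qquad i\geq1.
\]
Let $\cF'\subset\cF$ be the algebra of functions on $\cQ_\infty$. Differentiating (\ref{delta}) in $x$ gives
\begin{equation}\label{dp}
\delta_Xp=-(\partial_\rho h_0)(r^0)\,p-\hat Zp+\langle p,W\rangle.
\end{equation}
By (\ref{inv}) and (\ref{dp}), $\delta_X$ vanishes on $\cF'$ if and only if $X\in\mathfrak{k}$.

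Conversely, a function annihilated by $\mathfrak{k}$ lies in $\cF'$. To see this, fix $c$ and suppose that $i$ is the largest index for which the function depends on the fibre coordinates derived from $r^c_i$. Take the elements of $\mathfrak{k}$ whose only term is the one with $\ep_c^i$ in $h_c$. They annihilate $r^c_j$ for $j<i$, and they send $r^c_i$ to an arbitrary function of $t$, of $(t-\alpha z,u)$ or of $(z,y)$ for $c=0,\alpha,\infty$ respectively. Since $u_x\ne0$, their values on finitely many of these fibre coordinates can be prescribed at any point. This is a contradiction. Hence $\delta_X$ preserves $\cF'$ if and only if $[X,\mathfrak{k}]\subset\mathfrak{k}$.

Next, every symmetry $Y$ of $\cQ_\infty$ is the restriction of some $\delta_X$. By Theorem~\ref{t1} we can arrange that $\delta_Xu=Yu$. The series $\Delta=(Y-\delta_X)p$ is then $O(\lambda)$ and satisfies $M_i\Delta=0$. By (\ref{gauge}) and Lemma~\ref{l3}(ii), $\Delta=h(r^0)p$ with $h=O(\lambda)$. Subtracting $\int_0^\rho h\,d\rho$ from $h_0$ keeps $W$ and $\delta_Xu$ unchanged and, by (\ref{dp}), makes $\Delta$ vanish. So the symmetry algebra of $\cQ_\infty$ is the normalizer of $\mathfrak{k}$ modulo $\mathfrak{k}$.

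To find the normalizer, note that
\[
[X_c,\ep_ch\partial_\rho]=\ep_c(\theta^ch+X_ch)\partial_\rho,\qquad\theta^c=\frac{Z\ep_c}{\ep_c}-\partial_\rho h_c.
\]
For $c=\alpha,\infty$, the choices $h=1,s^c,\rho$ show that $\theta^c$, $Zs^c$ and $h_c$ are $O(1)$, and so $Z\ep_c=O(\ep_c)$. For $c=0$, the choices $h=1,\lambda,s$ show that $\theta^0$, $f$ and $g$ are $O(1)$ and independent of $\rho$. The displayed formula shows that these conditions are also sufficient.

The conditions at $0$ and $\alpha$ make $f$ and $g$ polynomials in $\lambda,s$, with $f=0$ at $\lambda=\alpha$. At infinity we have $Z\ep_\infty/\ep_\infty=-f/\lambda$ and $Zs^\infty=-(g+s^\infty f)/\lambda$. As $s=-\lambda s^\infty$, the conditions there say that $f$ and $g$ have total degree at most one. Thus the normalizer is $\mathfrak{n}$, with $\theta=\theta^0$.

The elements of $\mathfrak{n}$ in which only $\kappa$ is nonzero form a commutative ideal. Modulo $\mathfrak{k}$, it is spanned by $\kappa_i=\lambda^{-i}(\lambda/\alpha-1)G(s)$ with $i\geq0$ and arbitrary $G$. Let $Q_i(G)$ be the corresponding symmetry. For it $U^0=\kappa_ip$ and $U^\alpha=U^\infty=0$, so
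\[
-W=\sum_{k=0}^i\lambda^{k-i}\pi_k-\frac1\alpha\sum_{k=0}^{i-1}\lambda^{k+1-i}\pi_k.
\]
Therefore $Q_i(G)u=-u_xW|_{\lambda=\alpha}=u_x\pi_i$ and $Q_i(G)p=\langle-W,p\rangle$. Together with the identity $p_j(u_x\pi_i)_x+u_x\langle\pi_i,p_j\rangle=\pi_i(q_j)_x$, this gives (\ref{QG}).

Let $N$ correspond to $c_0=1$, with all other parameters in (\ref{n}) equal to zero. The commutator in (\ref{N}) follows from
\[
f\partial_\lambda\kappa_i-\frac f\lambda\kappa_i=\Bigl(\frac{i+1}{\lambda}-\frac i\alpha\Bigr)\kappa_i,\qquad f=\frac\lambda\alpha-1.
\]
It remains to evaluate (\ref{shadow}). We use $r^0=x+\lambda v+O(\lambda^2)$ and
\[
1/r^\infty_x=\lambda a+O(1),\quad r^\infty_t/r^\infty_x=b+O(\ep_\infty),\quad D_\lambda r^\infty=O(\ep_\infty^2).
\]
For $N$, the residues at $0,\alpha,\infty$ are $xp_1$, $0$, $zb$, which gives $Nu$. The parameters $c_1,c_2,c_3$ give the shadows $-u_t$, $u_z$, $-tu_t-zu_z$. The series $\theta$ gives $\theta_0(t)xu_x$. The series $h_\alpha$ and $h_\infty$, with constant terms $K_1$ and $-K_2$, give the last two entries of (\ref{pt}). Finally, if only $\theta$ is nonzero and $\theta=O(\lambda)$, then $W=0$, and (\ref{dp}) reads $\delta p=\theta p$.
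\end{proof}

We end by comparing these results with earlier ones. The covering $\cW_{\{0,\infty\}}$ over (\ref{mas}) is the Whitney product $\tau^\pm$ of \cite{KV}, so for this $S$ the existence part of Theorem~\ref{t1} overlaps with that paper. The description in \cite{KV} is called complete, but we know of no earlier proof that excludes further symmetries or shadows of arbitrary order for (\ref{eq}) or (\ref{mas}). Here this comes from Lemma~\ref{l4}, whose use of the resonance $\mu=\lambda$ is close in spirit to the analysis of degenerate dispersion laws in \cite{ZS}.

For the second heavenly equation, the recursion operator is known to act on twistor functions as multiplication by the spectral parameter \cite{DM}. Proposition~\ref{p1}(i) is the corresponding fact for full-fledged symmetries of (\ref{eq}). Part (ii) gives a precise form and a proof of the hereditary property suggested in \cite{MS,Baran}. Part (iii) is the analogue for (\ref{eq}) of the conjecture in \cite{JV}. That conjecture itself concerns a different equation, with a covering derived from a two-parameter Lax pair, and is not addressed here.

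\end{document}
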